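\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\lc}{\underline{c}}
\newcommand{\hc}{\overline{c}}
\newcommand{\lv}{\underline{v}}
\newcommand{\hv}{\overline{v}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Second-Best Trade without Enforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second-best trading mechanism of Myerson and Satterthwaite presumes
that traders are bound by its outcome. This paper determines what can be
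achieved when either trader may misreport and then refuse the proposed
price. For independent private values with arbitrary bounded distributions,
I characterize the attainable outcomes by linear conditions in which prices
do not appear. For threshold rules that leave no rent to the worst types,
these conditions reduce to a covariance inequality, which holds exactly when
every truncated market breaks even. Under monotone hazard rates, a mediator
with no power of enforcement attains every ex ante efficient outcome. So
does a double auction preceded by one round of cheap talk. Increasing
virtual valuations are not enough for this conclusion.
\end{abstract}

\noindent JEL codes: C78, D82, D83

\noindent Keywords: Bilateral trade; mediation; veto incentive compatibility

\section{Introduction}

Parties to a negotiation can usually walk away until they sign. A broker
may suggest a price for a firm, and a mediator may suggest terms for a
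settlement, but neither can impose them. The standard benchmark for such
negotiations assumes more. In \citet{MS83}, a buyer and a seller decide
whether to participate after learning their own valuations, and must then
accept whatever the mechanism prescribes. The designer is an arbitrator.

This paper asks whether a mediator, who can only propose a price, does
equally well. It is not enough that truthful traders be willing to accept
the proposal. The right to refuse also makes lying more attractive, because
a trader can imitate another type, accept the good prices offered to that
type, and decline the rest. This constraint, known as \emph{veto incentive
compatibility}, goes back to \citet{MP89} and \citet{Forges99}. The second
best is known to satisfy it in special cases, such as uniform valuations.
To my knowledge, it has remained open whether it does so for any general
class of distributions, and which trading rules satisfy it when both sides
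are privately informed. I answer both questions.

The problem has a parallel in \citet{CD26}. They study a sender whose ranking of
actions does not depend on the state, and show that honesty is a
zero-covariance condition. The mediator is free to create dispersion in the
sender's payoff, provided that it is uncorrelated with the report. They then
compare protocols by reweighting realized outcomes, with covariances
measuring the effect of the reweighting. Once a trading rule is fixed,
bargaining has the same feature: every seller wants a higher price and
every buyer a lower one. Here, however, a single price must satisfy two
zero-covariance conditions, and the right to refuse limits its dispersion.

The first result eliminates prices from the problem. Imagine that every
report is submitted by an impostor, whose true type is a function of that
report. An outcome can be mediated if and only if payoffs add up to the
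gains from trade, and no such population of impostors could realize gains
exceeding its own equilibrium payoffs (Theorem~\ref{thm:impl}).

The second result turns this into a simple test. Consider a deterministic
monotone rule that leaves no rent to the worst types. Suppose a broker ran
it in dominant strategies, charging the buyer and paying the seller their
threshold types. The broker would break even on average. The rule can be
mediated if and only if no reweighting of trades toward lower costs and
higher values gives the broker a profit. It suffices to check the markets
obtained by deleting the lowest costs and the highest values
(Theorem~\ref{thm:test}).

The third result is the main one. Under monotone hazard rates, every ex ante
efficient outcome can be mediated, for all welfare weights and with possibly
different supports (Theorem~\ref{thm:main}). Every type receives exactly the
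payoff that the arbitrator would deliver. The conclusion fails if one
assumes only that virtual valuations are increasing
(Proposition~\ref{prop:gap}).

As an application, one round of cheap talk followed by any $k$-double
auction attains the whole ex ante frontier under monotone hazard rates.
Without talk, these auctions are generically ex ante inefficient for
$k\in(0,1)$ \citep{SW89}.

\paragraph{Literature review}
The frontier under arbitration is due to \citet{MS83} and
\citet{Williams87}. \citet{Gresik91} shows, under distributional
assumptions, that efficient rules admit ex post individually rational
prices. That requirement protects truthful traders but does not address a
lie followed by a refusal; Section~\ref{sec:illustration} shows the
difference. \citet{MP89} relate mechanisms with veto rights to double
auctions with communication, and Section~\ref{sec:auction} uses their
construction. \citet{CJ09} show that veto rights preclude the first best
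even when types are correlated.

Two papers are closest to this one. \citet{GHM14} characterize veto
incentive compatibility when only the seller is informed and values are
interdependent. Their condition requires the buyer to break even on every
upper tail of seller types. Theorem~\ref{thm:test} is a counterpart with
private values and two informed parties. \citet{AD93} approximate efficient
outcomes by equilibria of sequential bargaining, where traders can always
refuse. Under monotone hazard rates they cover welfare weights close to
either extreme, and they cover all weights for a family of examples.
Theorem~\ref{thm:main} covers all weights and all such distributions, but
allows simultaneous reports.

The distinction between mediation and arbitration follows \citet{GHPS09}.
\citet{HMS15} prove that the two are equally effective in a model of
conflict with two types per player and interdependent values. Finally,
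Theorem~\ref{thm:impl} is in the spirit of \citet{Border91}, in that a
separation argument reduces feasibility to a family of simple inequalities.

\paragraph{Outline of the paper}
Section~\ref{sec:illustration} gives two examples, and
Section~\ref{sec:model} sets up the model. Section~\ref{sec:impl} describes
the mediated outcomes. Section~\ref{sec:compare} compares them with the
arbitrated ones. Section~\ref{sec:discussion} comments on the assumptions,
and Section~\ref{sec:auction} treats double auctions. The Appendix contains
the proofs.

\section{Illustration: The Option to Refuse}\label{sec:illustration}

Suppose the seller's cost $c$ is $0$ or $2$ with equal probabilities. The
buyer's value $v$ is $1$ with probability $3/4$ and $3$ otherwise. Consider
the following prices.
\[
\begin{array}{c|cc}
 & v=1 & v=3\\ \hline
c=0 & 1 & 0\\
c=2 & \text{no trade} & 2
\end{array}
\]
Trade is efficient, and no truthful trader ever makes a loss. If prices are
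binding, no type gains by lying. In particular, a buyer with value $1$ who
reports $3$ gains $1$ or loses $1$ with equal probabilities. If he may
refuse, he accepts only the price $0$ and earns $1/2$ instead of $0$. The
prices attached to the report $3$ are too dispersed.

Now let $c$ and $v$ be uniform on $[0,1]$. The second best prescribes trade
when $v-c\ge1/4$. A broker could make truth a dominant strategy by paying
the seller $K(v)=v-1/4$ and charging the buyer $R(c)=c+1/4$. A mediator
needs a single price, such as
\[
p(c,v)=\frac{c+v}{3}+\frac16,
\]
which arises in the linear equilibrium of \citet{CS83}. Conditional on trade
and on the report $c$, the payment $K(v)$ is uniform on $[c,3/4]$, while
$p(c,v)$ is uniform on the middle third of that interval. The mean is the
same and the dispersion is smaller. A lying seller therefore gets less from
the option to refuse than she would with the broker, where lying does not
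pay. The buyer's position is symmetric.

One can tell that such a price exists without finding it. Keep only costs
above $c_0$ and values below $v_0$, where $v_0-c_0>1/4$. The broker's
average margin on the remaining trades is
\[
\E\bigl[R(c)-K(v)\mid \text{trade},\ c\ge c_0,\ v\le v_0\bigr]
=\frac{1-(v_0-c_0)}{3}.
\]
This is zero in the whole market and nonnegative in every truncation.
Theorem~\ref{thm:test} shows that this is exactly what is needed.

\section{The Model}\label{sec:model}

A seller with cost $c$ and a buyer with value $v$ may trade one unit. Types
are private and independent. Their distributions $F$ and $G$ have compact
supports $C,V\subset\mathbb R$. Trade at price $p$ yields payoffs $p-c$ and
$v-p$, and the outside options are zero. I write $\E_c$ and $\E_v$ for
integration over one type, and $z^+=\max\{z,0\}$.

An \emph{outcome} $(q,U_S,U_B)$ consists of a measurable probability of
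trade $q:C\times V\to[0,1]$ and continuous interim payoffs
$U_S:C\to\mathbb R_+$ and $U_B:V\to\mathbb R_+$. Participation constraints
are thus part of the definition. Trading rules that agree almost everywhere
are identified, and equilibrium requires optimality for almost every type.
Any null set of reports can be answered with no trade and no payment.

\paragraph{Arbitration}
An outcome is \emph{arbitrated} if there is an integrable transfer
$\tau(c,v)$ from buyer to seller with the following properties. For almost
every report $c$ and every $x\in C$,
\[
\E_v[\tau(c,v)-x\,q(c,v)]\le U_S(x),\qquad\text{with equality if }x=c.
\]
For almost every report $v$ and every $y\in V$,
$\E_c[y\,q(c,v)-\tau(c,v)]\le U_B(y)$, with equality if $y=v$. An arbitrated
outcome is \emph{ex ante efficient} if $(\E U_S,\E U_B)$ is Pareto
undominated among arbitrated outcomes. It is \emph{second best} if it
maximizes $\E U_S+\E U_B$ among them.

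\paragraph{Mediation}
A mediator collects reports and either proposes a price or ends the
negotiation. Trade occurs only if both traders accept the price.

\begin{definition}\label{def:med}
An outcome is \emph{mediated} if there is a bounded measurable price
$p(c,v)$ such that, for almost every $c$ and almost every $v$,
\begin{equation}\label{eq:pay}
\E_v[q\,(p-c)]=U_S(c),\qquad \E_c[q\,(v-p)]=U_B(v),
\end{equation}
and, for all $x\in C$ and $y\in V$,
\begin{equation}\label{eq:veto}
\E_v[q\,(p-x)^+]\le U_S(x),\qquad \E_c[q\,(y-p)^+]\le U_B(y).
\end{equation}
Here $q$ and $p$ are evaluated at $(c,v)$.
\end{definition}

The first inequality in \eqref{eq:veto} says that a seller with cost $x$
does not gain by reporting $c$ and accepting only prices above $x$. Richer
protocols add nothing. In any game that ends with a right to refuse, type
$x$ can follow the equilibrium strategy of type $c$ and, in addition, refuse
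every price below $x$. This gives \eqref{eq:veto} with a random price.
Replacing that price by its mean conditional on trade and on $(c,v)$
preserves \eqref{eq:pay} and, by Jensen's inequality, \eqref{eq:veto}.

Every mediated outcome is arbitrated, with $\tau=qp$. I say that
\emph{enforcement is valuable} if the second-best gains from trade strictly
exceed the supremum of the gains from trade over mediated outcomes.

\section{Implementability under Mediation}\label{sec:impl}

An \emph{impostor profile} is a pair of measurable maps
\[
\kappa:C\to C\cup\{+\infty\},\qquad \beta:V\to V\cup\{-\infty\}.
\]
The report $c$ is submitted by a seller with cost $\kappa(c)$, and the
report $v$ by a buyer with value $\beta(v)$. An infinite type stands for an
absent trader. Set $U_S(+\infty)=U_B(-\infty)=0$ and $(-\infty)^+=0$.

\begin{theorem}\label{thm:impl}
An outcome is mediated if and only if
\begin{enumerate}
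\item[(i)] $\E U_S(c)+\E U_B(v)=\E[q(c,v)(v-c)]$, and
\item[(ii)] for every impostor profile,
\begin{equation}\label{eq:imp}
\E\bigl[q(c,v)\,(\beta(v)-\kappa(c))^+\bigr]
\le \E U_S(\kappa(c))+\E U_B(\beta(v)).
\end{equation}
\end{enumerate}
\end{theorem}

Necessity holds because, at any price, the two impostors' options to trade
are together worth at least $(\beta-\kappa)^+$. For sufficiency, attach
multipliers to the constraints \eqref{eq:veto}. For each seller report, the
multipliers form a measure on true costs, which can be read as a supply
curve. For each buyer report they form a demand curve. The price that
minimizes the Lagrangian clears this fictitious market. At that price the
Lagrangian decomposes unit by unit, pairing the $z$th cheapest seller with
the $z$th keenest buyer. Each unit is an impostor profile.

\begin{remark}\label{rem:compact}
An optimal mediated outcome exists. By \eqref{eq:pay} and \eqref{eq:veto},
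mediated payoffs are $1$-Lipschitz, and by (i) they are uniformly bounded.
Any sequence of mediated outcomes therefore has a subsequence along which
payoffs converge uniformly and $q$ converges weakly in $L^2(F\times G)$.
Conditions (i) and (ii) pass to the limit.
\end{remark}

\section{Comparison of mediation and arbitration}\label{sec:compare}

From now on, $C=[\lc,\hc]$ and $V=[\lv,\hv]$ with $\lc<\hv$, and $F$ and $G$
have continuous, strictly positive densities $f$ and $g$. Define
\[
h_S(c)=\frac{F(c)}{f(c)},\qquad h_B(v)=\frac{1-G(v)}{g(v)}.
\]
The distributions are \emph{regular} if the virtual valuations $c+h_S(c)$
and $v-h_B(v)$ are strictly increasing. They have \emph{monotone hazard
rates} if $h_S$ is nondecreasing and $h_B$ is nonincreasing. The latter
condition implies regularity, and it holds whenever $f$ and $g$ are
log-concave.

\begin{definition}\label{def:threshold}
An outcome with $\E q>0$ is a \emph{threshold outcome} if there are
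nondecreasing functions $K:V\to\mathbb R$ and $R:C\to\mathbb R$ such that
\begin{gather*}
q(c,v)=\one\{c\le K(v)\}=\one\{v\ge R(c)\},\\
U_S(x)=\E(K(v)-x)^+,\qquad U_B(y)=\E(y-R(c))^+,
\end{gather*}
and the \emph{margin} $\sigma(c,v)=R(c)-K(v)$ satisfies $\E[q\sigma]=0$.
\end{definition}

These are the outcomes of a broker who pays $K(v)$, charges $R(c)$, and
breaks even. By the envelope formulas in Appendix~\ref{app:prelim}, they
include every arbitrated outcome with some trade, a deterministic monotone
rule, and $U_S(\hc)=U_B(\lv)=0$. Values $K(v)>\hc$ or $R(c)<\lv$ correspond
to positive rents for the worst types.

\subsection{A covariance test}

For a threshold outcome, \eqref{eq:pay} reads
$\E_v[q(p-K)]=0=\E_c[q(R-p)]$. Hence, for all bounded measurable $\phi$ and
$\psi$,
\begin{equation}\label{eq:zerocov}
\Cov\bigl[p-K(v),\phi(c)\mid\text{trade}\bigr]
=\Cov\bigl[R(c)-p,\psi(v)\mid\text{trade}\bigr]=0.
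\end{equation}
These are the counterparts of the zero-covariance condition of \citet{CD26}.
The mediator must divide the margin $\sigma=(p-K)+(R-p)$ into two shares,
each uncorrelated with the report of the trader who receives it.

Call $T(c_0,v_0)=[c_0,\hc]\times[\lv,v_0]$ a \emph{submarket}. It is
\emph{solvent} if
\[
\Pi(c_0,v_0):=\E\bigl[q\,\sigma\,\one_{T(c_0,v_0)}\bigr]\ge0.
\]
A \emph{monotone weight} is a bounded measurable function $r(c,v)$ that is
nonincreasing in $c$ and nondecreasing in $v$.

\begin{theorem}\label{thm:test}
For a threshold outcome, the following are equivalent:
\begin{enumerate}
\item[(a)] every submarket is solvent;
\item[(b)] $\Cov[\sigma,r\mid\textnormal{trade}]\le0$ for every monotone
weight $r$.
\end{enumerate}
If they hold, the outcome is mediated. If $U_S(\hc)=U_B(\lv)=0$, the outcome
is mediated if and only if they hold.
\end{theorem}

To interpret (b), reweight the distribution of trades by
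$1+\varepsilon(r-\E[r\mid\text{trade}])$, a perturbation of the kind used in
Theorem~2 of \citet{CD26}. The average margin changes by $\varepsilon$ times
the covariance in (b). By \eqref{eq:zerocov}, shifting weight across the
seller's reports does not affect her average share. Within a report, the
right to refuse forces $p$ to be less dispersed than $K(v)$, so shifting
weight toward high values can only lower her share. The same holds for the
buyer. The margin therefore cannot rise. The theorem says that this is the
only obstacle to mediation, and that a two-parameter family of reweightings
detects it.

\subsection{Efficient mediation}

\begin{theorem}\label{thm:main}
Under monotone hazard rates, every ex ante efficient outcome is mediated. In
particular, enforcement is not valuable.
\end{theorem}

The proof is a single-crossing argument. Fix a ceiling $v_0$ on values, and
consider the broker's expected margin on a seller with cost $c$. For an
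efficient rule under monotone hazard rates, the sellers on whom the broker
loses money form an initial interval of costs. Deleting the lowest costs
then either removes only losses or leaves only gains, so it preserves
solvency. The same is true of deleting the highest values. Every submarket
is obtained from the whole market by one deletion of each kind, and the
whole market breaks even.

\subsection{Valuable enforcement}

Regularity is the assumption under which \citet{MS83} derive the second
best. It cannot replace the hypothesis of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:gap}
Let $c$ be uniform on $[0,2]$, and let $v=\varepsilon+x$, where $x$ has
density proportional to $x^{-2}$ on $[\varepsilon^2,1]$. These distributions
are regular. For all sufficiently small $\varepsilon>0$, enforcement is
valuable.
\end{proposition}

Most buyers in this example have values near $\varepsilon$, and a few have
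much higher values. The arbitrator finances the rare valuable trades by
paying low-cost sellers, on average, less than the lowest possible value. A
mediator cannot do this while leaving the lowest buyer without rent. That
buyer would imitate whichever type is offered the low prices.

\section{Discussion and interpretation}\label{sec:discussion}

\paragraph{Confidentiality}
In Theorem~\ref{thm:main}, both the trading rule and the price are
deterministic functions of the reports. With private values, a trader who
sees the price has no use for the opponent's report. Reports must be
simultaneous, but they can be published afterward. This contrasts with
\citet{HMS15}, where the mediator works by concealing them.

\paragraph{Remaining commitment}
Traders do not commit to accept a price, but the negotiation does end if no
price is proposed or if a proposal is refused. The results therefore do not
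determine whether the whole frontier can be approached in the
infinite-horizon games of \citet{AD93}.

\paragraph{The price rule}
The proofs establish that a suitable price exists, and do not give a formula
for it. With finitely many types, a price for any mediated outcome can be
found by linear programming, because \eqref{eq:pay} is linear in $p$ and
\eqref{eq:veto} is convex and piecewise linear.

\section{Application: Double auctions with pre-play talk}\label{sec:auction}

In a $k$-double auction, with $k\in[0,1]$, the seller submits an ask $s$ and
the buyer a bid $t$. They trade at price $kt+(1-k)s$ if $t\ge s$. Suppose
that, before the auction, they simultaneously make public, nonbinding
announcements of their types.

\begin{corollary}\label{cor:auction}
Under monotone hazard rates, for every $k\in[0,1]$, every ex ante efficient
outcome is an equilibrium outcome of this game. The bids are best replies
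after every pair of announcements, whatever the traders believe about each
other's types.
\end{corollary}

As in \citet{MP89}, the announcements select a price on which the bids
coordinate. When no trade is called for, both traders submit bids that
cannot be met. Such bids may be weakly dominated, as they are in the
familiar no-trade equilibrium of the double auction.

\appendix
\section{Appendix}

\subsection{Preliminaries}\label{app:prelim}

I use the following consequence of the minimax theorem of \citet{Sion58}.
Let $\Gamma_1,\dots,\Gamma_m$ be real-valued, convex, lower semicontinuous
functions on a nonempty compact convex set $P$. If no $p\in P$ satisfies
$\Gamma_j(p)\le0$ for all $j$, then there are weights $\lambda_j\ge0$
summing to one such that $\sum_j\lambda_j\Gamma_j(p)>0$ for all $p\in P$.

The rest of this subsection uses the assumptions of
Section~\ref{sec:compare}. Write $Q_S(c)=\E_vq$, $Q_B(v)=\E_cq$,
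$u_S=U_S(\hc)$ and $u_B=U_B(\lv)$. By Theorem~1 of \citet{MS83} and its
proof, an outcome is arbitrated if and only if, up to null sets, $Q_S$ is
nonincreasing, $Q_B$ is nondecreasing, and
\begin{gather}
U_S(x)=u_S+\int_x^{\hc}Q_S(c)\de c,\qquad
U_B(y)=u_B+\int_{\lv}^yQ_B(v)\de v,\label{eq:env}\\
u_S+u_B=\E\bigl[q\,(v-h_B(v)-c-h_S(c))\bigr].\label{eq:budget}
\end{gather}
In that case $\E U_S=u_S+\E[qh_S]$ and $\E U_B=u_B+\E[qh_B]$.

The next lemma is known \citep{MS83,Williams87}. I include a proof because
the rents of the worst types matter below.

\begin{lemma}\label{lem:eff}
Suppose the distributions are regular. For every ex ante efficient outcome
there are $\alpha_S,\alpha_B\in[0,1]$ such that
$\alpha_Su_S=\alpha_Bu_B=0$ and, almost everywhere,
\[
q(c,v)=\one\{a(c)\le b(v)\},\quad\text{where }
a(c)=c+\alpha_Sh_S(c),\quad b(v)=v-\alpha_Bh_B(v).
\]
For a second-best outcome one can take $\alpha_S=\alpha_B$.
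\end{lemma}

\begin{proof}
The set of arbitrated outcomes is convex. An efficient outcome therefore
maximizes $\lambda_S\E U_S+\lambda_B\E U_B$ for some nonnegative weights,
not both zero. For a second-best outcome, take equal weights.

Consider the relaxed problem of maximizing
$\lambda_S(u_S+\E[qh_S])+\lambda_B(u_B+\E[qh_B])$ over all $q$ and
$u_S,u_B\ge0$, subject only to \eqref{eq:budget} with ``$\le$''. It has a
solution by weak compactness. The expression $v-h_B(v)-c-h_S(c)$ is
continuous and is positive at $(\lc,\hv)$, so Slater's condition holds.
Hence there is a multiplier $\gamma\ge0$ such that every solution satisfies
complementary slackness and maximizes
\[
(\lambda_S-\gamma)u_S+(\lambda_B-\gamma)u_B
+\E\bigl[q\,\bigl(\gamma(v-c)-(\gamma-\lambda_S)h_S
-(\gamma-\lambda_B)h_B\bigr)\bigr].
\]
This expression is bounded above only if
$\gamma\ge\max\{\lambda_S,\lambda_B\}>0$. Put
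$\alpha_i=1-\lambda_i/\gamma$. By regularity, $a$ and $b$ are strictly
increasing, so ties have probability zero. Every solution thus has the
stated form and satisfies \eqref{eq:budget} with equality. Its trading rule
is monotone, so it defines an arbitrated outcome. The relaxed and original
problems therefore have the same value, and the given outcome solves the
relaxed problem.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
Suppose the outcome is mediated. Integrating \eqref{eq:pay} gives (i). For
(ii), apply \eqref{eq:veto} with $x=\kappa(c)$ and $y=\beta(v)$; for
infinite types both sides are zero. Integrate, add, and use
$(\beta-\kappa)^+\le(p-\kappa)^++(\beta-p)^+$.

Conversely, assume (i) and (ii). Let $J$ be a compact interval containing
$C\cup V$, and let $P$ be the set of $J$-valued elements of
$L^2(F\times G)$. This set is convex and weakly compact. For Borel sets
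$A\subseteq C$ and $B\subseteq V$, and for $x\in C$ and $y\in V$, define
\begin{align*}
\Gamma^S_{A,x}(p)&=\E\bigl[\one_A(c)\,\bigl(q(p-x)^+-U_S(x)\bigr)\bigr],\\
\Gamma^B_{B,y}(p)&=\E\bigl[\one_B(v)\,\bigl(q(y-p)^+-U_B(y)\bigr)\bigr].
\end{align*}
These functions are convex and norm continuous, hence weakly lower
semicontinuous.

\medskip\noindent\textbf{Step 1.} \emph{Some $p\in P$ makes all of these
functions nonpositive.}

Suppose not. By compactness, some finite subfamily has no such $p$. By the
minimax theorem there are then finitely many nonnegative weights, summing to
one, such that
\[
L(p):=\sum_i\lambda_i\Gamma^S_{A_i,x_i}(p)
+\sum_j\lambda'_j\Gamma^B_{B_j,y_j}(p)>0\qquad\text{for all }p\in P.
\]
Define finitely supported measures, each of mass at most one, by
\[
\mu_c=\sum_i\lambda_i\one_{A_i}(c)\,\delta_{x_i},\qquad
\nu_v=\sum_j\lambda'_j\one_{B_j}(v)\,\delta_{y_j}.
\]
For $z\in[0,1]$, let
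\[
\kappa_z(c)=\inf\{x:\mu_c((-\infty,x])>z\},\qquad
\beta_z(v)=\sup\{y:\nu_v([y,\infty))>z\},
\]
where $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. Each pair
$(\kappa_z,\beta_z)$ is an impostor profile. Moreover, $\kappa_z$ is
nondecreasing in $z$ and $\beta_z$ is nonincreasing in $z$. For any function
$\phi$ that is set to zero at the infinite type,
\begin{equation}\label{eq:layer}
\int\phi\de\mu_c=\int_0^1\phi(\kappa_z(c))\de z,\qquad
\int\phi\de\nu_v=\int_0^1\phi(\beta_z(v))\de z.
\end{equation}

Fix $(c,v)$. For all $z$ and $z'$,
\[
\min\{\kappa_z,\beta_z\}\le\max\{\kappa_{z'},\beta_{z'}\},
\]
because $\kappa_z\le\kappa_{z'}$ if $z\le z'$, and $\beta_z\le\beta_{z'}$ if
$z\ge z'$. The left side is at most $\max J$, and the right side is at least
$\min J$. Hence
\[
p^*(c,v)=\max\Bigl\{\min J,\ \sup_z\min\{\kappa_z(c),\beta_z(v)\}\Bigr\}
\]
belongs to $J$ and lies between $\kappa_z(c)$ and $\beta_z(v)$ for every
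$z$. Whichever of the two is larger, it follows that
\begin{equation}\label{eq:clear}
(p^*-\kappa_z)^++(\beta_z-p^*)^+=(\beta_z-\kappa_z)^+ .
\end{equation}
The function $p^*$ depends only on which of the sets $A_i$ contain $c$ and
which of the sets $B_j$ contain $v$, so $p^*\in P$. By \eqref{eq:layer},
\eqref{eq:clear} and (ii),
\[
L(p^*)=\int_0^1\Bigl(\E\bigl[q(\beta_z-\kappa_z)^+\bigr]
-\E U_S(\kappa_z)-\E U_B(\beta_z)\Bigr)\de z\le0,
\]
a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{The price from Step 1 satisfies
Definition~\ref{def:med}.}

Since $A$ is arbitrary, for each $x$ the seller's inequality in
\eqref{eq:veto} holds for almost every $c$. Apply this to a countable dense
set of $x$. By continuity in $x$, outside one null set of reports the
inequality holds for all $x\in C$. The same argument applies to the buyer.
Taking $x=c$ and $y=v$ gives, almost everywhere,
\[
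\E_v[q(p-c)]\le U_S(c),\qquad \E_c[q(v-p)]\le U_B(v).
\]
By (i), the expectations of the two left sides add up to those of the two
right sides. Both inequalities are therefore equalities almost everywhere,
which is \eqref{eq:pay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Since $\E[q\sigma]=0$, condition (b) says that $\E[q\sigma r]\le0$ for every
monotone weight $r$. Taking $r=1-\one_{T(c_0,v_0)}$ shows that (b) implies
(a).

\medskip\noindent\textbf{Step 1.} \emph{(a) implies (b).}

Write $I(S)=\E[q\sigma\one_S]$. I first show by induction on $n$ that
$I(S)\ge0$ when $S=\bigcup_{j=1}^nT(c_j,v_j)$. The case $n=1$ is (a). Let
$n\ge2$. If one of the submarkets contains another, the induction hypothesis
applies. Otherwise they can be ordered so that $c_1<\dots<c_n$ and
$v_1<\dots<v_n$. Put $c_{n+1}=\hc$.

Suppose first that $c_2\ge K(v_1)$. Every trade in $T(c_1,v_1)$ has
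$c\le K(v_1)\le c_2$. Up to a null set, this submarket thus shares no trade
with the others, and
\[
I(S)=\Pi(c_1,v_1)+I\Bigl(\bigcup_{j\ge2}T(c_j,v_j)\Bigr)\ge0.
\]

Suppose next that $c_2<K(v_1)$, and let $t^*=\min\{c_3,K(v_1)\}\ge c_2$. For
$t\in[c_1,t^*]$, let $S_t$ be the union obtained by replacing $c_2$ with
$t$. Then $S_t\setminus S_{t^*}=[t,t^*)\times(v_1,v_2]$, and $q=1$ on this
rectangle. Hence
\[
I(S_t)=I(S_{t^*})+\int_t^{t^*}m(c)\de F(c),\qquad
m(c)=\int_{v_1}^{v_2}\bigl(R(c)-K(v)\bigr)\de G(v).
\]
The function $m$ is nondecreasing. If $m(c_2)\ge0$, then
$I(S)\ge I(S_{t^*})$. If $m(c_2)<0$, then $I(S)\ge I(S_{c_1})$. It remains
to check that both bounds are nonnegative.

In $S_{c_1}$ the first submarket is contained in the second, so
$I(S_{c_1})\ge0$ by induction. If $t^*=c_3$, the second submarket of
$S_{t^*}$ is contained in the third when $n\ge3$, and is null when $n=2$, so
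$I(S_{t^*})\ge0$ by induction. If $t^*=K(v_1)$, the argument of the first
case gives $I(S_{t^*})\ge0$. This completes the induction.

Now let $S\subseteq C\times V$ be any measurable set that is closed under
raising $c$ and lowering $v$. Its boundary is Lebesgue null, and every
interior point lies in a submarket whose corner is a rational point of $S$.
Up to a null set, $S$ is thus a countable union of submarkets, and
$I(S)\ge0$ by dominated convergence. For a monotone weight $r$, every set
$\{r\le z\}$ is of this kind. Since
$r=\sup r-\int_{\inf r}^{\sup r}\one\{r\le z\}\de z$,
\[
\E[q\sigma r]=-\int_{\inf r}^{\sup r}I(\{r\le z\})\de z\le0.
\]

\medskip\noindent\textbf{Step 2.} \emph{(b) implies that the outcome is
mediated.}

I check the conditions of Theorem~\ref{thm:impl}. Condition (i) holds
because
\[
\E U_S+\E U_B=\E[q(K-c)]+\E[q(v-R)]=\E[q(v-c)]-\E[q\sigma].
\]
For (ii), fix an impostor profile. Since $F$ is atomless, there is a
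nondecreasing $\kappa^*$ with the same distribution as $\kappa$. Replacing
$\kappa$ by $\kappa^*$ leaves the right side of \eqref{eq:imp} unchanged. It
weakly raises the left side. Indeed, for each $v$, the function $q(\cdot,v)$
is the indicator of an initial interval, and
$(\beta(v)-\kappa^*(\cdot))^+$ is the nonincreasing rearrangement of
$(\beta(v)-\kappa(\cdot))^+$. In the same way, $\beta$ can then be replaced
by its nondecreasing rearrangement. It thus suffices to consider
nondecreasing $\kappa$ and $\beta$.

In that case $r=\one\{\beta(v)>\kappa(c)\}$ is a monotone weight, and both
types are finite where $r=1$. Restricting the expectations to the event
$\{qr=1\}$ gives
\begin{align*}
\E U_S(\kappa)+\E U_B(\beta)
&=\E\bigl(K(v)-\kappa(c)\bigr)^++\E\bigl(\beta(v)-R(c)\bigr)^+\\
&\ge\E\bigl[qr\,(K-\kappa+\beta-R)\bigr]\\
&=\E\bigl[q(\beta-\kappa)^+\bigr]-\E[q\sigma r]
\ \ge\ \E\bigl[q(\beta-\kappa)^+\bigr].
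\end{align*}

\medskip\noindent\textbf{Step 3.} \emph{If $U_S(\hc)=U_B(\lv)=0$ and the
outcome is mediated, then (a) holds.}

Since $\Pi$ is continuous, it suffices to consider interior $c_0$ and $v_0$.
Put $x=K(v_0)$. Because $K$ is nondecreasing and $U_S(\hc)=0$, we have
$x\le\hc$. Fix a report $c$ at which \eqref{eq:pay} and \eqref{eq:veto}
hold. If $c\le x$, then $x\in C$, and $q(c,v)=1$ for all $v>v_0$. By
\eqref{eq:veto},
\[
\E_v\bigl[\one\{v>v_0\}(p-x)\bigr]\le U_S(x)
=\E_v\bigl[\one\{v>v_0\}(K(v)-x)\bigr].
\]
Thus $\E_v[q\one\{v>v_0\}(p-K)]\le0$. By \eqref{eq:pay},
$\E_v[q(p-K)]=0$. Therefore
\begin{equation}\label{eq:row}
\E_v\bigl[q\,\one\{v\le v_0\}(p-K)\bigr]\ge0.
\end{equation}
If $c>x$, then $q(c,v)=0$ for all $v\le v_0$, and \eqref{eq:row} holds
trivially. The same argument for the buyer, with $y=R(c_0)$, gives
\begin{equation}\label{eq:col}
\E_c\bigl[q\,\one\{c\ge c_0\}(R-p)\bigr]\ge0
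\end{equation}
for almost every $v$. Integrate \eqref{eq:row} over $c\ge c_0$, integrate
\eqref{eq:col} over $v\le v_0$, and add. The result is $\Pi(c_0,v_0)\ge0$.
\end{proof}

The proof of Theorem~\ref{thm:main} rests on the following lemma.

\begin{lemma}\label{lem:sc}
Consider a threshold outcome such that
\[
\frac{v-K(v)}{h_B(v)}\ \text{is nondecreasing on }[\lv,\hv),\qquad
\frac{R(c)-c}{h_S(c)}\ \text{is nonincreasing on }(\lc,\hc].
\]
Then every submarket is solvent.
\end{lemma}

\begin{proof}
Fix $v_0\in V$. For $y\in\mathbb R$, let
\[
N(y)=\E_v\bigl[\one\{y\le v\le v_0\}\,(y-K(v))\bigr],
\qquad\text{so that}\qquad
\Pi(c_0,v_0)=\int_{c_0}^{\hc}N(R(c))\de F(c).
\]
I claim that
\begin{equation}\label{eq:sc}
N(y)<0\ \text{ and }\ y'<y\quad\Longrightarrow\quad N(y')<0.
\end{equation}
The function $N$ is zero on $[v_0,\infty)$ and nondecreasing on
$(-\infty,\lv]$. It is therefore enough to prove \eqref{eq:sc} for
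$\lv\le y'<y<v_0$. For $y\in[\lv,v_0]$, integration by parts gives
\[
\int_y^{v_0}(v-y)\de G(v)=\int_y^{v_0}\bigl(G(v_0)-G(v)\bigr)\de v.
\]
Writing $y-K(v)=(v-K(v))-(v-y)$, we obtain
\[
N(y)=\int_y^{v_0}\bigl(1-G(v)\bigr)\chi(v)\de v,\qquad
\chi(v)=\frac{v-K(v)}{h_B(v)}-1+\frac{1-G(v_0)}{1-G(v)}.
\]
The function $\chi$ is nondecreasing on $[\lv,v_0)$. If $N(y)<0$, then
$\chi$ is negative somewhere in $(y,v_0)$, and hence on all of $[\lv,y]$. It
follows that $N(y')<N(y)<0$, which proves \eqref{eq:sc}.

Recall that $R$ is nondecreasing. If $N(R(c_0))\ge0$, then \eqref{eq:sc}
gives $N(R(c))\ge0$ for all $c\ge c_0$, so $\Pi(c_0,v_0)\ge0$. If
$N(R(c_0))<0$, then $N(R(c))<0$ for all $c\le c_0$, so
$\Pi(c_0,v_0)\ge\Pi(\lc,v_0)$. In both cases,
\begin{equation}\label{eq:first}
\Pi(c_0,v_0)\ge\min\{0,\Pi(\lc,v_0)\}.
\end{equation}
The change of variables $(c,v)\mapsto(-v,-c)$ exchanges the two traders and
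the two hypotheses of the lemma, and preserves the margin. Hence also
\begin{equation}\label{eq:second}
\Pi(c_0,v_0)\ge\min\{0,\Pi(c_0,\hv)\}.
\end{equation}
Since $\Pi(\lc,\hv)=\E[q\sigma]=0$, inequality \eqref{eq:second} with
$c_0=\lc$ gives $\Pi(\lc,v_0)\ge0$. Then \eqref{eq:first} gives
$\Pi(c_0,v_0)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an ex ante efficient outcome, with $\alpha_S,\alpha_B,a,b$ as in
Lemma~\ref{lem:eff}. The functions $a$ and $b$ are continuous and strictly
increasing. Also $a(\lc)=\lc<\hv=b(\hv)$, so $\E q>0$. I represent the
outcome as a threshold outcome and apply Lemma~\ref{lem:sc}.

\medskip\noindent\textbf{Step 1.} \emph{Thresholds within the supports.}
Define
\[
K_0(v)=\begin{cases}
b(v)&\text{if }b(v)<\lc,\\
a^{-1}(b(v))&\text{if }\lc\le b(v)\le a(\hc),\\
\hc&\text{if }b(v)>a(\hc),
\end{cases}
\]
and
\[
R_0(c)=\begin{cases}
\lv&\text{if }a(c)<b(\lv),\\
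b^{-1}(a(c))&\text{if }b(\lv)\le a(c)\le\hv,\\
a(c)&\text{if }a(c)>\hv.
\end{cases}
\]
Both functions are continuous and nondecreasing, and
$q=\one\{c\le K_0(v)\}=\one\{v\ge R_0(c)\}$.

On the three successive ranges of $v$, the difference $b-K_0$ equals $0$,
$\alpha_Sh_S(K_0(v))$, and $b(v)-\hc$. It is continuous, and $h_S$ is
nondecreasing, so $b-K_0$ is nonnegative and nondecreasing. Likewise,
$R_0-a$ equals $\lv-a(c)$, $\alpha_Bh_B(R_0(c))$, and $0$ on the three
ranges of $c$, so it is nonnegative and nonincreasing.

By \eqref{eq:env},
\begin{equation}\label{eq:rents}
U_S(x)=u_S+\E(K_0(v)-x)^+,\qquad U_B(y)=u_B+\E(y-R_0(c))^+.
\end{equation}
For $x\in C$ and $y\in V$, we have $\int_{\lc}^x(c+h_S)\de F=xF(x)$ and
$\int_y^{\hv}(v-h_B)\de G=y(1-G(y))$. Hence
\begin{equation}\label{eq:virtual}
\E[qK_0]=\E[q(c+h_S)],\qquad \E[qR_0]=\E[q(v-h_B)].
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Rents of the worst types.}
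If $u_S=0$, set $K=K_0$. If $u_S>0$, then $\alpha_S=0$, so
$K_0=\min\{b,\hc\}$. By \eqref{eq:budget}, \eqref{eq:virtual} and
$v-h_B\le b$,
\[
u_S\le\E[q(v-h_B-K_0)]\le\E[q(b-K_0)]\le\E[b-K_0].
\]
By the intermediate value theorem, there is $\ell\ge\hc$ such that
$K=\min\{b,\ell\}$ satisfies $\E[K-K_0]=u_S$. The function $K$ exceeds $K_0$
only where $K_0=\hc$. So in both cases $K$ is nondecreasing and, by
\eqref{eq:rents},
\[
q=\one\{c\le K(v)\},\qquad U_S(x)=\E(K(v)-x)^+\quad\text{for }x\in C.
\]
In both cases $b-K$ is nonnegative and nondecreasing; in the second it
equals $(b-\ell)^+$.

If $u_B=0$, set $R=R_0$. If $u_B>0$, then $\alpha_B=0$ and
$R_0=\max\{a,\lv\}$. As before,
\[
u_B\le\E[q(R_0-c-h_S)]\le\E[R_0-a].
\]
Choose $\ell'\le\lv$ such that $R=\max\{a,\ell'\}$ satisfies
$\E[R_0-R]=u_B$. In both cases $R$ is nondecreasing,
$q=\one\{v\ge R(c)\}$, and $U_B(y)=\E(y-R(c))^+$ for $y\in V$. Moreover,
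$R-a$ is nonnegative and nonincreasing.

These formulas give $\E U_S+\E U_B=\E[q(v-c)]-\E[q\sigma]$. In an arbitrated
outcome payoffs add up to the gains from trade, so $\E[q\sigma]=0$. The
outcome is thus a threshold outcome.

\medskip\noindent\textbf{Step 3.} \emph{Solvency.} We have
\[
\frac{v-K(v)}{h_B(v)}=\alpha_B+\frac{b(v)-K(v)}{h_B(v)},\qquad
\frac{R(c)-c}{h_S(c)}=\alpha_S+\frac{R(c)-a(c)}{h_S(c)}.
\]
The first expression is nondecreasing, because $b-K$ is nonnegative and
nondecreasing and $h_B$ is nonincreasing. The second is nonincreasing,
because $R-a$ is nonnegative and nonincreasing and $h_S$ is nondecreasing.
By Lemma~\ref{lem:sc} every submarket is solvent. By
Theorem~\ref{thm:test} the outcome is mediated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
The density of $x$ is $A/x^2$, where $A=\varepsilon^2/(1-\varepsilon^2)$.
Hence $h_B=x(1-x)$ and $v-h_B=\varepsilon+x^2$. Also $c+h_S=2c$. The
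distributions are therefore regular.

Take any second-best outcome. By Lemma~\ref{lem:eff} there is
$\alpha\in[0,1]$ such that $\alpha u_S=\alpha u_B=0$ and trade occurs
exactly when
\[
c\le K(v)=\frac{\varepsilon+(1-\alpha)x+\alpha x^2}{1+\alpha}\in(0,2).
\]
Integrating over $c$ in \eqref{eq:budget} gives
\[
0\le u_S+u_B=\frac A2\int_{\varepsilon^2}^1
\frac{K\,(\varepsilon+x^2-K)}{x^2}\de x=\frac{A\,D}{2(1+\alpha)^2},
\]
where
\[
D=\int_{\varepsilon^2}^1
\frac{\bigl(\varepsilon+(1-\alpha)x+\alpha x^2\bigr)
\bigl(\alpha\varepsilon-(1-\alpha)x+x^2\bigr)}{x^2}\de x.
\]
The term of the integrand that is quadratic in $\varepsilon$ contributes
$\alpha(1-\varepsilon^2)$. The terms linear in $\varepsilon$ contribute
$O(\varepsilon\log(1/\varepsilon))$, uniformly in $\alpha$. Since
\[
\int_0^1(1-\alpha+\alpha x)(x-1+\alpha)\de x
=\frac\alpha3-\frac{(1-\alpha)^2}{2},
\]
we obtain, uniformly in $\alpha$,
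\[
D=\frac{4\alpha}{3}-\frac{(1-\alpha)^2}{2}
+O\bigl(\varepsilon\log(1/\varepsilon)\bigr).
\]
For $\alpha\le1/5$ the leading part is at most $-4/75$. As $D\ge0$, it
follows that $\alpha>1/5$ when $\varepsilon$ is small. Hence $u_S=u_B=0$,
and the outcome is a threshold outcome, with $K$ as above and $R(c)$ the
lowest value that trades with $c$ whenever one exists.

A seller with $c<\varepsilon/2$ trades with every buyer, so
$R(c)=\lv>\varepsilon$. On the other hand,
$\E x=2A\log(1/\varepsilon)=o(\varepsilon)$, so for small $\varepsilon$
\[
\E K(v)\le\tfrac56(\varepsilon+\E x)<\varepsilon.
\]
The expected margin on such sellers is strictly positive. The total margin
is zero, so $\Pi(\varepsilon/2,\hv)<0$. By Theorem~\ref{thm:test} the
outcome is not mediated.

Thus no second-best outcome is mediated. By Remark~\ref{rem:compact}, the
supremum of the gains from trade under mediation is attained. It is
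therefore strictly below the second best.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:auction}]
By Lemma~\ref{lem:eff} and Theorem~\ref{thm:main}, the outcome is mediated
with $q\in\{0,1\}$ and a bounded price $p$. Set $q=0$ on the null sets of
reports at which \eqref{eq:pay} or \eqref{eq:veto} fails. Choose $H$ above,
and $L$ below, all types and all values of $p$.

Traders announce their types truthfully. After announcements with $q=0$, the
seller asks $H$ and the buyer bids $L$. After announcements with $q=1$ and
price $p$, the seller asks $p$ if her true cost is at most $p$, and $H$
otherwise. The buyer bids $p$ if his true value is at least $p$, and $L$
otherwise.

Against a bid $t$, a seller with cost $x$ can earn at most $(t-x)^+$,
because the transaction price never exceeds the bid. Her prescribed ask
attains this bound against each bid that the buyer's strategy can produce
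after the given announcements. It is thus a best reply under any belief. The
same holds for the buyer.

A seller with cost $x$ who announces $c$ can consequently earn at most
$\E_v[q(c,v)(p(c,v)-x)^+]$, which is at most $U_S(x)$ by \eqref{eq:veto}.
The buyer's payoff is bounded by $U_B$ in the same way. Finally,
\eqref{eq:pay} and \eqref{eq:veto} imply that $c\le p(c,v)\le v$ almost
surely on $\{q=1\}$. Truthful announcements therefore produce the trading
rule $q$ and the payoffs $U_S$ and $U_B$, and are optimal.
\end{proof}

\end{document}
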